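\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\bpoint}[1]{\vspace{3mm}\par\noindent\refstepcounter{subsection}{\bf \thesubsection. #1.} }
\newcommand{\tpoint}[1]{\vspace{3mm}\par\noindent\refstepcounter{subsection}{\bf \thesubsection.} {\em #1. ---} }
\newcommand{\bpf}{\par\medskip\noindent{\em Proof. }}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title{Pairs of solutions of Schubert problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Galois groups of Schubert problems on an arbitrary flag variety $G/P$. The variety of pairs of solutions is partitioned into explicit smooth pieces, and their smoothness restricts how two solutions can ramify at once. This gives a criterion, in every Lie type, for a doubly transitive Galois group to be the full symmetric group. A variant proves this conclusion for problems containing one Schubert divisor, with two stated exceptions, the other conditions being arbitrary. Finally, we determine the Galois group of every Schubert problem of divisors on every $G/P$. We do not settle the reality question for flag varieties, or classify all their Galois groups.
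\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Vakil \cite{V} used degenerations to study the reality and the Galois groups of Schubert problems on Grassmannians. He expected most of his results to extend to flag varieties, but excluded those on Galois groups. Here we study these groups on all flag varieties, without degenerations. The results are stated in Section~\ref{qa}. The main theorem is proved in Section~\ref{main}, and Sections~\ref{app} and~\ref{div} contain applications of it and of its method.

The results fall short of the two largest goals in the subject. We do not decide whether every Schubert problem on $Fl(n)$ is enumerative over $\R$, and we do not determine the Galois group of an arbitrary Schubert problem.

\bpoint{Notation and philosophy}
Let $G$ be a connected semisimple group over $\C$, with its split $\Q$-form, Weyl group $W$, and Dynkin diagram $\D$. For $I\subset\D$, let $X_I=G/P_I$, where the Levi factor of $P_I$ has diagram $\D\setminus I$. Put $d(I)=\dim X_I$ and $\B=X_\D$. Fix $X=X_S$, of dimension $d$. The image of $x\in X$ in $X_I$ is written $x_I$. The stabilizer of $x$ is $P_x$, with Lie algebra $\p_x$ and unipotent radical $U_x$. We identify $T_x^*X$ with $\n_x=\p_x^\perp\subset\g^*$.

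Suppose $f$ is a proper generically finite map from a normal variety onto a smooth variety, and $\Delta$ is a prime divisor of the target. Over a general point of $\Delta$ the map is finite, and near each preimage it has the analytic form
\begin{equation}\label{local}
(u,z_2,\dots,z_n)\longmapsto(u^e,z_2,\dots,z_n).
\end{equation}
The {\em local monodromy} around $\Delta$ has one $e$-cycle for each preimage. If the target is simply connected, the conjugates of the local monodromies generate the monodromy group.

We want a local monodromy that is a transposition. If two preimages both ramify, the variety of pairs of solutions has local equation $u^e=u'^{e'}$, and is singular. Every argument below limits the ways in which this can happen.

\bpoint{Sources}
Combining double transitivity with a transposition is Harris's method \cite{H}. Sottile and White \cite{SW} sorted pairs of solutions on Grassmannians by relative position. Our finer partition is modeled on Deodhar's \cite{D}. The tight sets of Theorem~\ref{divisors} are analogous to the subsystems in Esterov's work on sparse equations \cite{E}.

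We use Kleiman's transversality theorem \cite{K} and the normality of Schubert varieties \cite{RR} throughout. Other results are stated where they are needed.

\section{Questions and answers}\label{qa}

\bpoint{Schubert problems}
For $F\in\B$ and a minimal coset representative $v\in W$, let $\Omega_v(F)\subset X$ be the Schubert variety of dimension $\ell(v)$. A {\em Schubert problem} is a list $v_1,\dots,v_m$ whose codimensions add up to $d$. For general $(F^1,\dots,F^m)\in R=\B^m$, the varieties $\Omega_{v_j}(F^j)$ meet transversely in $N$ points, the {\em solutions}. We assume $N>0$. The {\em Galois group} $\Gamma\subset S_N$ is the monodromy group of the solutions over $R$. The problem is {\em enumerative} over a subfield of $\C$ if, for some flags over that field, the intersection consists of $N$ distinct points over that field.

\bpoint{Pairs and reality}
Billey and Vakil \cite{BV} observed that the known Galois groups are explained by the relative positions of the solutions.

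\medskip\noindent{\bf Question 1.} {\em How does $\Gamma$ act on pairs of solutions, and over what field can a pair be found?}

\medskip
The orbits on pairs are indexed by certain sequences in $W$, which we call {\em dominant labels} (Theorem~\ref{pair}). This has an arithmetic consequence.

\tpoint{Proposition}\label{rational}
{\em Each orbit of $\Gamma$ on ordered pairs is represented by a pair of rational solutions of some transverse instance over $\Q$. In particular, every Schubert problem with $N\le3$, on any flag variety, is enumerative over $\Q$, and hence over $\R$.}

\bpoint{Doubly transitive groups}
Vakil's criterion shows that many Galois groups on Grassmannians contain $A_N$. This is true of all problems on $G(2,n)$ \cite{BMS}. Smaller groups appear in \cite{V,RSSS,MSW}, but these are not doubly transitive. The following question is posed as a conjecture in \cite{SY}; see also \cite{SW}.

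\medskip\noindent{\bf Question 2.} {\em Is a doubly transitive Schubert Galois group the full symmetric group?}

\medskip
We isolate an obstruction, the {\em exceptional labels} of Section~\ref{labels}. Whether a label is dominant or exceptional is decided by ranks of matrices, without solving an instance of the problem.

\tpoint{Theorem}\label{criterion}
{\em Suppose $\Gamma$ is doubly transitive and no label is exceptional. Then every nontrivial local monodromy is a single cycle. If one of these cycles has length two, then $\Gamma=S_N$. If one has length at most $N-3$, then $\Gamma\supset A_N$.}

\medskip
When a divisor is among the conditions, labels can be avoided. A {\em Schubert divisor of type $i$} is the pullback of a Schubert divisor from $X_i=X_{\{i\}}$. Call the node $i$ {\em ordinary} unless $\alpha_i$ is a long root adjacent to a short one. All nodes are ordinary in types $A$, $D$, $E$. In each other simple type, all but one are.

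\tpoint{Theorem}\label{one}
{\em Suppose the last condition of a Schubert problem is a divisor of ordinary type $i$. The other conditions, which are arbitrary, cut out a curve in $X$ for general flags. Suppose the image of this curve in $X_i$ has a one-dimensional component that is not a line in the minimal embedding. If $\Gamma$ is doubly transitive, then $\Gamma=S_N$.}

\medskip
In type $A$ this is closely related to the classical uniform position theorem, applied to the scroll swept out by the curve. The proof here is the same in all types.

\bpoint{Problems of divisors}
Leykin and Sottile \cite{LS} found numerically that many simple Schubert problems on Grassmannians have full symmetric Galois group.

\medskip\noindent{\bf Question 3.} {\em What is the Galois group on an arbitrary flag variety when all the conditions are divisors?}

\medskip
Suppose there are $m_i$ divisors of type $i$, and put $m(I)=\sum_{i\in I}m_i$. Since $N>0$, we have $m(I)\le d(I)$ for all $I\subset S$. Call $I$ {\em tight} if equality holds. In that case the divisors with types in $I$ form a Schubert problem on $X_I$. Write $\Sigma_I$ for its set of solutions.

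\tpoint{Theorem}\label{divisors}
{\em For every Schubert problem of divisors on every flag variety, $\Gamma$ is the group of all permutations of $\Sigma_S$ that preserve, for each tight $I$, the partition into fibers of $\Sigma_S\to\Sigma_I$. In particular, $\Gamma=S_N$ if only $\emptyset$ and $S$ are tight.}

\medskip
For example, four divisors of type $2$ and eight of type $4$ on $Fl(2,4;6)$ give $28$ solutions, with group $S_2\wr S_{14}$.

\bpoint{Other questions}
Vakil's transversality question in positive characteristic has recently been answered for $Fl(n)$ by Hodges and Yin \cite{HY}. They group solutions according to valuations, and the groups can be ramified, so their result does not give reality. We work only in characteristic zero. We do not know whether exceptional labels occur.

\section{The main theorem, and its proof}\label{main}

\bpoint{The key observation}
Three flags in $\B$ may have moduli, but two do not. If we choose a pair of solutions first and the reference flags afterwards, every choice can be made in a homogeneous space or an affine line.

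Write $\pos(gB,g'B)=u$ when $g^{-1}g'\in BuB$. For a simple reflection $s$, an {\em $s$-line} is a fiber of the corresponding $\PP^1$-fibration of $\B$. A {\em gallery} of type $s_1\cdots s_\ell$ is a sequence $F_0,\dots,F_\ell$ in which $F_{k-1}$ and $F_k$ lie on one $s_k$-line. Repetitions are allowed.

Fix a reduced word for each $v_j$. Let $Y$ parametrize a point $x\in X$ together with $m$ galleries of these types, all ending over $x$. Let $\pi:Y\to R$ record their initial flags. Then $Y$ is smooth, projective and irreducible, of dimension $\dim R$. The galleries starting at $F$ form the Bott--Samelson resolution of $\Omega_v(F)$, and the solutions of a general instance lie in the open cells. Hence $\pi$ has degree $N$ and monodromy group $\Gamma$.

\bpoint{Labels}\label{labels}
To two galleries of the same type with $F_0=F'_0$, attach the sequence
\[
a_{2k}=\pos(F_k,F'_k),\qquad a_{2k-1}=\pos(F_k,F'_{k-1}).
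\]
It satisfies
\begin{equation}\label{steps}
a_0=1,\qquad a_{2k-2}\in\{a_{2k-1},s_ka_{2k-1}\},\qquad
a_{2k-1}\in\{a_{2k},a_{2k}s_k\}.
\end{equation}
Let $f(a)$ be the number of these $2\ell$ steps at which the longer of the two elements is taken.

A {\em label} $\lambda$ consists of sequences $a^1,\dots,a^m$ satisfying \eqref{steps}, one for each word, whose last terms $u_1,\dots,u_m$ all determine the same $G$-orbit $O\subset X\times X$. Let $Z_\lambda\subset Y\times_RY$ be the locally closed set of pairs with label $\lambda$.

We call $\lambda$ {\em dominant} if $Z_\lambda$ dominates $R$. We call it {\em exceptional} if $Z_\lambda$ maps generically finitely onto a dense subset of a divisor of $R$, and a general $(y,y')\in Z_\lambda$ consists of two distinct ramification points of $\pi$.

\tpoint{{\bf Pair theorem}}\label{pair}
{\em
\begin{enumerate}
\item[(a)] Each $Z_\lambda$ is smooth and irreducible, is defined over $\Q$, and has dense $\Q$-points. Its dimension is $\dim R-\delta(\lambda)$, where
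\[
\delta(\lambda)=(m-1)\dim O-\sum_j\bigl(\ell(u_j)+f(a^j)\bigr).
\]
\item[(b)] The orbits of $\Gamma$ on ordered pairs of solutions correspond bijectively to the dominant labels.
\item[(c)] Suppose a local monodromy $\gamma$ has two cycles, of lengths $e,e'\ge2$, corresponding to points $y,y'\in Y$. If the label of $(y,y')$ is not exceptional, then one of $e,e'$ divides the other. Moreover, if $x$ and $x'$ are solutions in the two cycles, the pairs $(x,\gamma^kx')$ do not all lie in one $\Gamma$-orbit.
\end{enumerate}}

\bpf
(a) Take a torus-fixed pair $(x,x')\in O$. Its stabilizer $H=P_x\cap P_{x'}$ is connected and defined over $\Q$. The pairs of flags over $(x,x')$ in position $u_j$ form one $H$-orbit, which has a torus-fixed, hence rational, point.

Starting from such a pair, build the two galleries backwards, alternating between them. Each step chooses a point on a given $s$-line, in a prescribed position relative to a given flag. One point of the line has the shorter of the two possible positions. All the others have the longer one. So the possible $j$th pairs of galleries form a tower $T_j$ of $f(a^j)$ affine line bundles over an $H$-orbit, and
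\[
Z_\lambda=G\times^H(T_1\times\dots\times T_m).
\]
This proves smoothness and irreducibility. The $H$-orbit has dimension $\dim\B+\ell(u_j)-\dim O$, which gives the formula. Rational points are dense in connected linear groups over $\Q$, and hence in $Z_\lambda$.

(b) Orbits on pairs correspond to the irreducible components of $Y\times_RY$ that dominate $R$. These have dimension $\dim R$. By (a), they are the closures of the dominant $Z_\lambda$.

(c) Let $\gamma$ be the monodromy around $\Delta$. By \eqref{local}, near $(y,y')$ the space $Y\times_RY$ is the product of a polydisc and the plane curve $u^e=u'^{e'}$. The curve has $c=\gcd(e,e')$ branches, each of the form $u^{e/c}=\zeta u'^{e'/c}$. They correspond to the orbits of $\gamma$ on the product of the two cycles.

Let $\lambda$ be the label of $(y,y')$. As we are over a general point of $\Delta$, the piece $Z_\lambda$ contains a dense part of the locus $u=u'=0$. Its dimension is therefore $\dim R-1$ or $\dim R$. In the first case $\lambda$ is exceptional.

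In the second case, $Z_\lambda$ is smooth and locally closed, so near $(y,y')$ its closure is exactly one branch, and this branch is smooth. Thus $c=\min(e,e')\ge2$. The remaining branches belong to other components of $Y\times_RY$, that is, to other $\Gamma$-orbits. Every branch contains some pair $(x,\gamma^kx')$. \qed

\bpoint{Testing a label}
For $y\in Y$ over $x$, let $\mathfrak q^j_k$ be the Lie algebra of the stabilizer of the $k$th line of the $j$th gallery, and put
\[
K_j(y)=\Bigl(\p_x+\sum_k\mathfrak q^j_k\Bigr)^\perp\subset\g^*.
\]
The space $T_yY$ is spanned by three kinds of motion: $\g$ moves everything, $\p_x$ moves one gallery, and $\mathfrak q^j_k$ moves $F^j_0,\dots,F^j_{k-1}$. So the annihilator of the image of $d\pi_y$ consists of the tuples $(\eta_j)\in\prod K_j(y)$ with $\sum\eta_j=0$. Thus $\pi$ is \'etale at $y$ exactly when the subspaces $K_j(y)$ are linearly independent.

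It follows that $\lambda$ is dominant exactly when $\delta(\lambda)=0$ and independence holds at both members of a general pair in $Z_\lambda$. It is exceptional exactly when $\delta(\lambda)=1$ and, at a general pair, the members are distinct, independence fails at both, and $Z_\lambda\to R$ has injective differential. The proof of (a) supplies a parametrization in which to compute these ranks.

\section{Applications}\label{app}

\bpoint{Reality: Proof of Proposition~\ref{rational}}
Choose a $\Q$-point of the dominant piece $Z_\lambda$ that lies over a transverse instance. This gives the required pair. If $N\le3$ and two distinct solutions are rational, any remaining solution is fixed by $\operatorname{Gal}(\overline\Q/\Q)$. \qed

\bpoint{The criterion: Proof of Theorem~\ref{criterion}}
All pairs of distinct solutions lie in one orbit. By Theorem~\ref{pair}(c), no local monodromy has two nontrivial cycles. A doubly transitive group containing a transposition is $S_N$. The last assertion follows from Jones's theorem \cite{J}: a primitive group containing a nontrivial cycle with at least three fixed points contains the alternating group. (That theorem uses the classification of finite simple groups, which we need nowhere else.) \qed

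\bpoint{Schubert divisors}\label{setup}
Let $X_i\subset\PP(V)$ be the minimal embedding, and let $X_i^\vee\subset\PP(V^*)$ be the closed orbit. The Schubert divisors of the two varieties are
\[
D_h=\{x\in X_i:h(x)=0\},\qquad D^x=\{h\in X_i^\vee:h(x)=0\}.
\]
These hyperplane sections are reduced, irreducible and normal. As $\B\to X_i^\vee$ has connected fibers, we may vary $h$ in place of a flag when computing monodromy.

We will use one observation repeatedly.
\begin{itemize}
\item[$(*)$] If a nonzero linear form cuts a reduced divisor on a normal irreducible projective variety, every linear form vanishing on that divisor restricts to a multiple of the first.
\end{itemize}
Indeed, their ratio is a regular function. For instance, $D^x$ spans the hyperplane $x^\perp$.

\tpoint{Lemma}\label{section}
{\em Let $i$ be ordinary, and let $E$ be a proper hyperplane section of $D^x$. Then $E$ is reduced. Its irreducible components are normal, and have distinct cohomology classes.}

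\bpf
Let $k$ be the node with $X_i^\vee=X_k$. It is also ordinary. By Chevalley's formula, the class of $E$ is
\[
\sigma_{s_k}^2=\sum_{j\text{ adjacent to }k}-\langle\alpha_k,\alpha_j^\vee\rangle\,\sigma_{s_js_k},
\]
and every coefficient is $1$. The class of a subvariety is a nonzero combination of Schubert classes with nonnegative integer coefficients. So the components of $E$ occur with multiplicity one, and their classes are sums over disjoint sets of Schubert classes. As $D^x$ is normal, $E$ has no embedded components. Finally, Brion \cite{B} proved that an irreducible subvariety of a flag variety whose class is a sum of distinct Schubert classes is normal. \qed

\medskip
For distinct $x,x'\in D_h$, define the {\em color} of the pair $(x,x')$ to be the set of classes of the components of $D^x\cap D^{x'}$ that contain $h$. Colors take the place of labels in the next statement.

\tpoint{Proposition}\label{curve}
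{\em Let $i$ be ordinary, and let $C\subset X_i$ be any reduced curve with a component $C_1$ that is not a line. Then either the monodromy group of $C\cap D_h$, as $h$ varies, contains a transposition, or for general $h$ two pairs in $C\cap D_h$ have different colors.}

\bpf
Let $n=\dim X_i^\vee$, let $\widetilde C$ be the normalization of $C$, and put
\[
Z=\{(x,h)\in\widetilde C\times X_i^\vee:h(x)=0\}.
\]
This is a bundle over $\widetilde C$ with fibers $D^x$, so it is normal.

Let $x\in C_1$ be a smooth point of $C$, and let $\xi$ be another point of its tangent line. Over $x$, the ramification divisor of $Z\to X_i^\vee$ is the hyperplane section $E_x=\{h\in D^x:h(\xi)=0\}$. It is reduced by Lemma~\ref{section}. If every $h\in E_x$ vanished on $C_1$, then $(*)$ would put $C_1$ inside its tangent line. So some component of the ramification divisor dominates $C_1$, has ramification index two, and maps onto a divisor $\Delta\subset X_i^\vee$. The $h$ that vanish on a component of $C$ have codimension at least two. Hence $C\cap D_h$ is finite for general $h\in\Delta$.

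Suppose the monodromy around $\Delta$ is not a transposition. Then over a general $h\in\Delta$ there is a second ramification point $(x',h)$. The triples $(x,x',h)$ sweep out an irreducible variety $T$ of dimension $n-1$. Since $x$ is general in $C_1$, the images of $x$ and $x'$ in $X_i$ differ.

The variety $Z$ is smooth at both ramification points, so $D^x$ and $D^{x'}$ are smooth at $h$. By \eqref{local}, both have tangent space $T_h\Delta$. Thus $h$ is a singular point of $D^x\cap D^{x'}$. By Lemma~\ref{section}, this singular locus has dimension at most $n-3$, and each of its components of dimension $n-3$ lies on two components of $D^x\cap D^{x'}$. Since $\dim T=n-1$, it follows that $T$ dominates a component of $\widetilde C\times\widetilde C$, and that at a general point of $T$ the point $h$ lies on two components of $D^x\cap D^{x'}$.

Near such a pair $(x,x')$ the relative position is constant, so the family $D^x\cap D^{x'}$ is locally trivial. The two components give two $n$-dimensional families of triples through $(x,x',h)$. Their general members have different colors, by Lemma~\ref{section}. As $C\cap D_h$ is finite, both families dominate $X_i^\vee$. \qed

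\bpoint{One divisor: Proof of Theorem~\ref{one}}
Fix general flags for the first $m-1$ conditions, and let $C\subset X_i$ be the one-dimensional part of the image of the curve they define. The solutions are the preimages of the $\deg C\ge2$ points of $C\cap D_h$. So two solutions have distinct images in $X_i$. By double transitivity all solutions do, and we may identify them with $C\cap D_h$.

Color is a constructible function on the variety of pairs of solutions. For a general instance it is therefore constant on $\Gamma$-orbits, and so all pairs of distinct solutions have the same color. Proposition~\ref{curve} gives a transposition in $\Gamma$. Hence $\Gamma=S_N$. \qed

\section{Galois/monodromy groups of problems of divisors}\label{div}

We now prove Theorem~\ref{divisors}. No node is assumed to be ordinary. Let $i(j)$ be the type of the $j$th divisor. In this section we take
\[
R=\prod_{j=1}^dX_{i(j)}^\vee,\qquad
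Y=\{(x,h_1,\dots,h_d):h_j(x_{i(j)})=0\text{ for all }j\}.
\]
Then $R$ is simply connected. The variety $Y$ is a bundle over $X$ whose fiber is a product of Schubert varieties, so it is normal and irreducible. In particular $\Gamma$ is transitive.

For $h\in D^{x_i}$, choose representing vectors and define $\nu(x,h)\in\g^*$ by $a\mapsto h(ax_i)$. Up to scalars, this is both the differential of the equation of $D_h$ at $x_i$ and that of $D^{x_i}$ at $h$. It lies in $\n_{x_i}\subset\n_x$. Put $\nu_j=\nu(x,h_j)$. The Jacobian of $Y\to R$ is $\det(\nu_1,\dots,\nu_d)$.

\tpoint{Lemma}\label{bertini}
{\em Suppose $G$ is simple, and is not of type $A_1$, $A_2$ or $B_2$. For general $\xi\in T_{x_i}X_i$, the divisor
\[
E_\xi=\{h\in D^{x_i}:\nu(x,h)(\xi)=0\}
\]
is reduced and irreducible. The covectors $\nu(x,h)$ with $h\in E_\xi$ span $\xi^\perp\subset\n_{x_i}$.}

\bpf
The base locus of the linear system of the $E_\xi$ is the singular locus of $D^{x_i}$, which has codimension at least two. The image of the associated map to $\PP(\n_{x_i})$ is stable under $P_{x_i}$.

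Take $x_i$ to be the highest weight vector and $h$ to have weight $-s_i\omega_i$. Under the Killing form, $\nu(x,h)$ is a root vector for $\alpha_i$. So the dimension of the image is at least the number of positive roots $\beta$ such that $\alpha_i+\beta$ is a root. There are at least two such roots. In rank at least three, this is seen in a connected three-node subdiagram containing $i$; in $G_2$ it is checked directly.

Bertini's theorem now gives the first assertion. Since $D^{x_i}$ spans $x_i^\perp$, distinct tangent vectors give distinct linear forms on it. So $(*)$ gives the second. \qed

\tpoint{Proposition}\label{primitive}
{\em Suppose $G$ is simple and only $\emptyset$ and $S$ are tight. Then every nontrivial local monodromy is a transposition, and $\Gamma=S_N$.}

\bpf
A transitive group generated by transpositions is symmetric, so it suffices to prove the first statement. In types $A_1$, $A_2$ and $B_2$ we have $N\le2$, and there is nothing to prove. In the remaining types $d\ge3$.

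{\em The ramification index is two.}
Take a general point $(x,h_1,\dots,h_d)$ of a ramification divisor that maps onto a divisor $\Delta\subset R$. By \eqref{local}, the $\nu_j$ have rank $d-1$. Let $\xi\in T_xX$ span their common kernel, and let $I\ne S$ be the set of $i$ for which $\xi$ maps to zero in $T_{x_i}X_i$.

Fix $x$, and let $M$ be the dimension of the fiber of $Y$ over $x$. The directions $[\xi]$ with this $I$ form a family of dimension at most $d-d(I)-1$. Each $j$ with $i(j)\notin I$ imposes one nontrivial condition on $h_j$. So the tuples $([\xi],h_1,\dots,h_d)$ form a family of dimension at most
\[
(d-d(I)-1)+M-(d-m(I))=M-1-(d(I)-m(I)).
\]
This must be at least $M-1$. Hence $I$ is tight, so $I=\emptyset$. Equality also shows that $\xi$ is general, and that $(h_j)$ is general in the product of the divisors $E_\xi$ of Lemma~\ref{bertini}.

These divisors are reduced, so the scheme of tuples with all $\nu_j(\xi)=0$ is smooth at our point. Near a matrix of corank one, this scheme maps isomorphically to $\{\det(\nu_j)=0\}$. The Jacobian therefore has a simple zero, and $e=2$.

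{\em Any $d-1$ of the $\nu_j$ are independent.}
We use Rado's theorem \cite{R}: subsets of a vector space have linearly independent representatives if every $k$ of the subsets together span dimension at least $k$.

Let $A$ be a nonempty proper subset of $\{1,\dots,d\}$, and let $J$ be its set of types. The spaces $\n_{x_i}$, $i\in J$, span $\n_{x_J}$. They all contain the highest root line, on which the general vector $\xi$ is nonzero. So the hyperplanes $\xi^\perp\cap\n_{x_i}$ span a space of dimension $d(J)-1$. This is at least $|A|$: if $J\ne S$ because $J$ is not tight, and if $J=S$ because $|A|<d$. By Lemma~\ref{bertini} and Rado's theorem, any $d-1$ of the $\nu_j$ can be made independent. By irreducibility, they are independent at a general point.

{\em Only one point ramifies.}
The relation $\sum c_j\nu_j=0$ has every $c_j\ne0$. The conormal line of $\Delta$ is spanned by $(c_j\nu_j)_j$. Suppose $x'\ne x$ also ramifies over $(h_j)$. Computing the same conormal line at $x'$ shows that each $\nu_j$ is proportional to $\nu(x',h_j)$. Hence $\n_x\cap\n_{x'}$ contains the hyperplane $\xi^\perp\subset\n_x$.

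Now $\n_x\cap\n_{x'}$ is the conormal space at $x$ of the orbit $P_{x'}x$. This orbit is not a point, since $P_{x'}$ fixes only $x'$. So it is a curve, with tangent direction $\xi$. The orbit $P_xx'$ has the same dimension. As $P_x$ has finitely many orbits on $X$, the possible $x'$, and hence the possible $[\xi]$, form a family of dimension at most one. But $[\xi]$ is general in $\PP^{d-1}$ and $d\ge3$. This is a contradiction. \qed

\bpoint{Proof of Theorem~\ref{divisors}}
The number $d(I)$ counts the positive roots whose support meets $I$. So
\[
d(I\cup J)+d(I\cap J)\le d(I)+d(J),
\]
and unions and intersections of tight sets are tight. For tight $J\subset I$, the map $\Sigma_I\to\Sigma_J$ is surjective, by transitivity. The group $\Gamma$ certainly preserves the stated partitions. We prove the converse by induction on $|S|$.

{\em Removing the last layer.}
Choose a maximal proper tight set $I$, and put $b=S\setminus I$. The fibers of $X\to X_I$ are flag varieties of a Levi subgroup, marked at $b$. The numbers $m_i$, $i\in b$, define a problem on such a fiber, with no tight sets except $\emptyset$ and $b$. In particular $b$ lies in one connected component $K$ of $\D\setminus I$. Otherwise the fiber would be a product, and each factor would give a tight set.

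Let $I_0\subset I$ be the smallest tight set containing all nodes outside $K$ that are adjacent to $K$. Then $K$ is also a component of $\D\setminus I_0$. So $I_0\cup b$ is tight, and
\[
X=X_I\times_{X_{I_0}}X_{I_0\cup b},\qquad
\Sigma_S=\Sigma_I\times_{\Sigma_{I_0}}\Sigma_{I_0\cup b}.
\]
For $z\in\Sigma_{I_0}$, let $\Sigma_z$ be the fiber of $\Sigma_{I_0\cup b}$ over $z$. By induction, $\Gamma$ induces every permitted permutation of $\Sigma_I$. A permitted permutation of $\Sigma_S$ that is trivial on $\Sigma_I$ comes from $\prod_z\Sym(\Sigma_z)$. So fix general divisors of the types in $I$, and let the others vary in their parameter space $R_b$. It remains to show that the resulting monodromy group is all of $\prod_z\Sym(\Sigma_z)$. We may assume $|\Sigma_z|\ge2$.

{\em One fiber.}
Let $X_z$ be the fiber of $X_{I_0\cup b}$ over $z$. It is a flag variety of the simple group $L_K\subset P_z$ with diagram $K$. For $i\in b$, a point $h$ in the open $P_z$-orbit of $X_i^\vee$ restricts to a Schubert divisor of type $i$ on $X_z$. Indeed, this is true of the lowest weight vector when $P_z$ is standard, and restriction is equivariant.

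Restriction defines a map $\rho_z$ from the product of these open orbits onto the parameter space of the problem on $X_z$. It is smooth with connected fibers, and is unchanged when $U_z$ acts on any one factor. By Proposition~\ref{primitive}, the monodromy over $R_b$ induces $\Sym(\Sigma_z)$ on $\Sigma_z$. Pulling back a branch divisor by $\rho_z$, we also obtain a prime divisor $\Delta\subset R_b$ whose local monodromy on $\Sigma_z$ is a transposition. It suffices to show that this local monodromy is trivial on $\Sigma_{z'}$ for all $z'\ne z$, since its conjugates then generate the factor $\Sym(\Sigma_z)$.

{\em Two fibers.}
Let $J=\{i\in I_0:z_i=z'_i\}$, a proper subset of $I_0$. The $G$-orbit of $(z,z')$ lies in $X_{I_0}\times_{X_J}X_{I_0}$, of dimension $2d(I_0)-d(J)$. Passing through both points imposes at least $2m(I_0)-m(J)$ conditions on the divisors with types in $I_0$. As these divisors are general and $I_0$ is tight, we get $m(J)\ge d(J)$. So $J$ is tight, and the orbit of $(z,z')$ is dense in the fiber product. Thus $P_z$ and $P_{z'}$ contain opposite Borel subgroups of a Levi factor of $P_{z_J}$, and together they generate $P_{z_J}$.

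By the minimality of $I_0$, some node outside $K$ and adjacent to it is not in $J$. So the component $K'$ of $\D\setminus J$ containing $K$ meets $I_0$. Consequently $U_z$ meets the simple group $L_{K'}$ in a nontrivial unipotent subgroup. The normal closure of $U_z$ in $P_{z_J}$ therefore contains $L_{K'}$, and hence $L_K$.

Suppose the monodromy around $\Delta$ is nontrivial on $\Sigma_{z'}$. Consider the open set on which $\rho_{z'}$ is defined and gives a transverse instance. Then $\Delta$ is a component of its complement, and so is stable under the diagonal action of $P_{z'}$. It is also stable under $P_z$, and hence under $P_{z_J}$.

For each factor $j$ of $R_b$, let $G_j\subset G$ be the group of elements that preserve $\Delta$ when acting on that factor alone. It contains $U_z$ and is normalized by $P_{z_J}$. So it contains $L_K$. But the product of these copies of $L_K$ acts transitively on the target of $\rho_z$, whereas $\Delta$ is pulled back from a divisor of that target. This contradiction completes the proof. \qed

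\end{document}
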